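\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,bm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nnu}{\bm{\nu}}
\newcommand{\e}{\bm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\Sing}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Boundary regularity of spectral optimal partitions]{A short proof of boundary regularity for spectral optimal partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Optimal partitions, segregated systems, boundary regularity, clean-up, Dini domains}
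\subjclass[2020]{35R35, 35B40, 49Q10}

\begin{abstract}
We give a short proof of the theorems of Ognibene and Velichkov on the free interface of a spectral optimal partition near the fixed boundary. We show by compactness that, at each boundary point, either at most two phases are present or the eigenfunctions vanish to order greater than two. In the first case the problem is linear, and the interface is the zero set of a $C^1$ function with vanishing normal derivative. No boundary frequency formula or epiperimetric inequality is needed, and the result holds in every $C^{1,\mathrm{Dini}}$ domain.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and state of the art}

Fix integers $d,N\ge2$ and a bounded, connected, open set $D\subset\R^d$. The spectral optimal partition problem asks for disjoint open sets $\Omega_1,\dots,\Omega_N\subset D$ whose first Dirichlet eigenvalues have the least possible sum. This paper concerns the way in which the interfaces between these sets reach $\partial D$. We first recall the known results, and we state the theorems in Section~\ref{sec:main}.

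\subsection*{Existence of optimal partitions}
Bucur, Buttazzo and Henrot \cite{BBH} found optimal partitions among quasi-open sets. Conti, Terracini and Verzini \cite{CTV3} and Caffarelli and Lin \cite{CL} obtained open ones from the problem
\begin{equation}\label{eq:min}
\min\Big\{\sum_{i=1}^N\int_D|\nabla u_i|^2\ :\ u_i\in H^1_0(D),\ u_i\ge0,\ \int_Du_i^2=1,\ u_iu_j=0\text{ for }i\ne j\Big\}.
\end{equation}
From now on $u=(u_1,\dots,u_N)$ is a minimizer of \eqref{eq:min}, extended by zero outside $D$. We put $\Omega_i=\{u_i>0\}\cap D$, $\lambda_i=\int_D|\nabla u_i|^2$ and $\Lambda=\max_i\lambda_i$.

\begin{theorem}[Extremality conditions, \cite{CTV3,CL}]\label{thm:ext}
The function $u$ is locally Lipschitz in $D$. For every $i$, in the sense of distributions in $D$,
\begin{equation}\label{eq:ext}
-\Delta u_i\le\lambda_iu_i,\qquad -\Delta\Big(u_i-\sum_{j\ne i}u_j\Big)\ge\lambda_iu_i-\sum_{j\ne i}\lambda_ju_j.
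\end{equation}
\end{theorem}

In an open subset of $D$ where all components other than $u_j$ and $u_k$ vanish, the second inequality with $i=j$ and $i=k$ gives a linear equation:
\begin{equation}\label{eq:lin}
-\Delta w=cw,\qquad\text{where}\quad w=u_j-u_k,\quad c=\sum_i\lambda_i\chi_{\Omega_i}.
\end{equation}

\subsection*{Interior regularity of the free interfaces}
The free interface is $\F(u)=D\cap\bigcup_i\partial\Omega_i$. Its regular part $\Reg(u)$ consists of the points of frequency one. Equivalently, these are the points of $\F(u)$ near which only two components $u_j,u_k$ are present and $\nabla(u_j-u_k)\neq0$. We need two facts from the interior theory.

\begin{theorem}[\cite{CTV1,CTV2,CL,TT}]\label{thm:int}
For every minimizer $u$ the following hold.
\begin{enumerate}
\item[(i)] The set $\{x\in D:u(x)=0\}$ has empty interior, and so it equals $\F(u)$.
\item[(ii)] If $d=2$, then near each of its points $\F(u)$ consists of finitely many $C^1$ arcs, which issue from that point at equal angles.
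\end{enumerate}
\end{theorem}

\subsection*{Regularity up to the fixed boundary}
Planar partitions minimizing the largest eigenvalue were described up to the boundary in \cite{HHT}, and an extension of the interior theory under additional hypotheses is discussed in \cite[Section 7]{TT}. For \eqref{eq:min} in any dimension, the description is due to Ognibene and Velichkov \cite{OV}; see also their survey \cite{OVs}.

Their proof deforms $D$ into a starshaped domain as in \cite{AE}, and establishes Almgren and Weiss formulas for the deformed problem. It then proves two epiperimetric inequalities, derives rates of convergence for blow-ups, and combines several clean-up lemmas at all scales. We know of no other proof. The argument below replaces these steps by one compactness lemma, a classical growth theorem for subharmonic functions, and a linear estimate. It uses no result of \cite{OV}.

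\section{Main results}\label{sec:main}

\begin{assumption}\label{ass}
There are $R_0>0$ and a continuous nondecreasing function $\sigma$, with
\[
\int_0^{R_0}\frac{\sigma(t)}t\dd t<\infty,
\]
such that the following holds for each $y\in\partial D$. After a rigid motion taking $y$ to the origin, $D\cap B_{R_0}=\{x_d>\varphi(x')\}\cap B_{R_0}$, where $\varphi(0)=0$, $\nabla\varphi(0)=0$, and $\nabla\varphi$ has modulus of continuity $\sigma$. We call these the \emph{coordinates at $y$}. Enlarging $\sigma$, we assume $\sigma(t)\ge t$.
\end{assumption}

Let $\nnu$ be the outer unit normal, and let $\F_{\partial D}(u)=\overline{\F(u)}\cap\partial D$. Fix any $\beta\in(0,1)$ and set
\[
\theta_\beta(r)=\int_0^{R_0}\min\{1,(r/t)^\beta\}\,\frac{\sigma(t)}t\dd t.
\]
This function is nondecreasing and tends to $0$ with $r$. Moreover, $\theta_\beta(r)/r^\beta$ is nonincreasing, and $\sigma(r)\le C\theta_\beta(r)$ for small $r$.

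The next four statements are Theorems 2.3, 2.6, 2.8 and 2.9 of \cite{OV}. We prove them under Assumption~\ref{ass}, which is weaker than the hypothesis made there.

\begin{theorem}[Taylor expansion]\label{thm:taylor}
Let $x_0\in\partial D$ and $\ell(x)=(-(x-x_0)\cdot\nnu(x_0))^+$. Exactly one of the following holds as $x\to x_0$.
\begin{enumerate}
\item[1)] For some $j$ and some $a>0$, we have $u_j=a\ell+o(|x-x_0|)$. The other components vanish near $x_0$.
\item[2)] For some $j\ne k$, some $a>0$ and some unit vector $\e_{x_0}\perp\nnu(x_0)$,
\[
u_j=a\big((x-x_0)\cdot\e_{x_0}\big)^+\ell+o(|x-x_0|^2),\qquad
u_k=a\big((x-x_0)\cdot\e_{x_0}\big)^-\ell+o(|x-x_0|^2).
\]
\item[3)] We have $u=o(|x-x_0|^2)$, and $x_0\in\overline{\Omega_j}\cap\overline{\Omega_k}$ for some $j\ne k$.
\end{enumerate}
\end{theorem}

The \emph{trace} $\omega_j$ is the set of points of type 1) with index $j$. The sets of points of type 2) and 3) are denoted by $\Reg_{\partial D}(u)$ and $\Sing_{\partial D}(u)$.

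\begin{theorem}[The interface in the fixed boundary]\label{thm:fixed}
We have $\F_{\partial D}(u)=\Reg_{\partial D}(u)\cup\Sing_{\partial D}(u)$. The set $\Sing_{\partial D}(u)$ is closed, and $\Reg_{\partial D}(u)$ is locally a $C^1$ submanifold of dimension $d-2$.

Let $x_0\in\Reg_{\partial D}(u)$, with indices $j,k$. Then every small ball centered at $x_0$ meets $\omega_j$ and $\omega_k$, and no other trace. For $y,z\in\Reg_{\partial D}(u)$ near $x_0$, the vector $\e_y$ is normal to $\Reg_{\partial D}(u)$ at $y$, and
\begin{equation}\label{eq:osc}
|\e_y-\e_z|\le C\theta_\beta(|y-z|).
\end{equation}
\end{theorem}

\begin{theorem}[The interface up to the fixed boundary]\label{thm:upto}
Let $x_0\in\Reg_{\partial D}(u)$, with indices $j,k$. Every small ball $B$ centered at $x_0$ meets $\Omega_j$ and $\Omega_k$, and no other $\Omega_i$. In $B$ we have $\F(u)=\Reg(u)$, and $\overline{\Reg(u)}$ is a $C^1$ hypersurface with boundary
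\[
\overline{\Reg(u)}\cap\partial D\cap B=\Reg_{\partial D}(u)\cap B.
\]
If $\e_x$ is a unit normal to $\Reg(u)$ at $x$, then $\e_x\cdot\nnu(x_0)\to0$ as $x\to x_0$.
\end{theorem}

\begin{theorem}[Dimension two]\label{thm:2d}
If $d=2$, then $\F_{\partial D}(u)$ is finite and $\overline{\F(u)}$ is a finite union of $C^1$ arcs. These meet one another, and $\partial D$, at equal angles.
\end{theorem}

The first three theorems follow quickly from the next one, which appears to be new. Let $h$ be the Green function of $D$ with a fixed pole, extended by zero outside $D$.

\begin{theorem}[Two phases or fast decay]\label{thm:main}
Let $x_0\in\partial D$.
\begin{enumerate}
\item[(A)] If $x_0$ lies in at most two of the sets $\overline{\Omega_i}$, there are indices $j\neq k$, a ball $B$ centered at $x_0$ and a function $q\in C^1(B)$ such that $\partial_{\nnu}q=0$ on $\partial D\cap B$ and
\[
u_j=hq^+,\qquad u_k=hq^-,\qquad u_i=0\ \text{ for }i\ne j,k,\qquad\text{in }B.
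\]
\item[(B)] Otherwise, $u(x)=O(|x-x_0|^\gamma)$ for every $\gamma<7/3$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{OV} one also needs a function $\sigma_0$ such that $\sigma_0(r)/r$ is integrable, $r^{-m}\sigma_0(r)$ is nonincreasing for a certain $m<1/4$, and
\[
\int_0\frac1{s\sigma_0(s)}\int_0^s\frac{\sigma(t)}t\dd t\dd s<\infty .
\]
Restricting the outer integral to $(r,2r)$ gives $\int_0^r\sigma(t)\dd t/t\le C\sigma_0(r)$. Hence $\sigma\le C\sigma_0$, and
\[
\theta_{1/2}(r)\le C\sigma_0(r)\le C\int_0^r\frac{\sigma_0(t)}t\dd t.
\]
So \eqref{eq:osc} contains the estimate of \cite[Remark 2.7]{OV}. If $\partial D\in C^{1,\alpha}$ with $\alpha<1$, the choice $\beta>\alpha$ shows that $\e_y$ is $\alpha$-H\"older continuous.
\end{remark}

\subsection*{Further remarks}
Connectedness of $D$ is tacit in \cite{OV}; without it, $u$ could vanish on a whole component. The exponent $7/3$ is not claimed to be sharp. The monotonicity formulas and epiperimetric inequalities of \cite{OV} are of independent interest, and we do not recover them. In particular, for $d\ge3$ we do not show that $u$ vanishes to finite order at singular points, a fact that the theorems above neither state nor require.

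\section{Sketch of the proof}

Fix $\gamma\in(2,7/3)$, and suppose that $u$ is not $O(|x-x_0|^\gamma)$. Blowing up at suitable radii gives segregated subharmonic functions in a half-space, with growth at most $|x|^\gamma$. After division by $x_d$ they become subharmonic functions in $\R^{d+2}$, with growth of order less than $4/3$. By a theorem of Friedland and Hayman \cite{FH}, at most two of them are nonzero. Their difference is then a harmonic polynomial of degree at most two.

The main step is to remove the other phases from $u$ itself. Consider two properties of a ball: $u$ satisfies a doubling inequality with exponent $\gamma$, and the other phases are small compared with $u$. We show that together they pass to a smaller concentric ball, \emph{wherever the center lies in $\overline D$}. They therefore hold at all smaller scales around every point near $x_0$. This is impossible at a point where one of the other phases is positive. Up to here only $\partial D\in C^1$ is used.

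With two phases left, $u_j-u_k$ solves \eqref{eq:lin}. Its quotient by $h$ is $C^1$ up to $\partial D$, and the implicit function theorem gives the regularity of the interface.

Several of these ideas have a history. The fast decay of a subsolution with thin support drives the interior clean-up lemmas of \cite{CL,CKL}, and a related principle appears in \cite{GS}. The choice of blow-up radii and the propagation of doubling by compactness are standard devices. The passage to $\R^{d+2}$ is classical, and corresponds to the weight $x_d^2$ used in \cite{TTV}.

The $C^1$ regularity of the quotient is the higher order boundary Harnack principle of De Silva and Savin \cite{DS}. It was extended to Dini-type domains in \cite{JV,DJV}; see also the expansions in \cite{KZ}. We prove the case we need, with its rate, by adapting the iteration of \cite{DS}. In the plane, we count multiple points by connectedness and use a conformal reflection, in the spirit of \cite{CTV2,HHT}.

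\subsection{Plan of the paper}
Section~\ref{sec:prelim} collects preliminaries. Sections~\ref{sec:liou} and~\ref{sec:clean} contain the nonlinear part of the argument, and Section~\ref{sec:lin} the linear part. The theorems are proved in Section~\ref{sec:reg}.

\subsection{Notation}
We write $x=(x',x_d)$, $B_r=B_r(0)$ and $B_r^+=B_r\cap\{x_d>0\}$. In any dimension,
\[
\|f\|_{z,r}=\Big(\frac1{|B_r|}\int_{B_r(z)}|f|^2\Big)^{1/2},\qquad\|f\|_r=\|f\|_{0,r}.
\]
By Theorem~\ref{thm:int}(i), $\|u\|_{z,r}>0$ for all $z\in\overline D$ and $r>0$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Minimizers and their blow-up limits}
Test the first inequality in \eqref{eq:ext} with $\phi\min\{u_i/\delta,1\}$, where $0\le\phi\in C_c^\infty(\R^d)$, and let $\delta\to0$. This shows that the inequality holds in all of $\R^d$. Any sum $f$ of components of $u$ thus satisfies $-\Delta f\le\Lambda f$ in $\R^d$, and the local bound for subsolutions gives
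\begin{equation}\label{eq:sup}
\sup_{B_{r/2}(z)}f\le C\|f\|_{z,r}\qquad\text{for }z\in\R^d,\ r\le1.
\end{equation}

\begin{lemma}[Compactness]\label{lem:comp}
Let $z_n\in\overline D$, $r_n\to0$, $c_n>0$ and $R\in(0,\infty]$. Suppose that $u^n=c_n^{-1}u(z_n+r_n\,\cdot)$ is bounded in $L^2_{\rm loc}(B_R)$. Along a subsequence, $u^n\to U$ in $L^2_{\rm loc}(B_R)$ and a.e., and $(D-z_n)/r_n$ converges to a set $\Pi$. This set is $\R^d$ or an open half-space with $0\in\overline\Pi$, and $0\in\partial\Pi$ if all $z_n\in\partial D$. Moreover:
\begin{enumerate}
\item[(i)] The functions $U_i\in H^1_{\rm loc}(B_R)$ are nonnegative and subharmonic. They vanish a.e.\ outside $\Pi$, and $U_iU_j=0$ a.e.\ for $i\ne j$.
\item[(ii)] If $U_i\equiv0$ for all $i\ge3$, then $U_1-U_2=g\chi_\Pi$, where $g$ is harmonic in $B_R$ and $\|g\|_s\le\sqrt2\,\|U\|_s$ for all finite $s\le R$.
\end{enumerate}
\end{lemma}

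Convergence of the domains means that each compact subset of $\Pi$ eventually lies in $(D-z_n)/r_n$, and each compact set disjoint from $\overline\Pi$ is eventually disjoint from it.

\begin{proof}
The domains converge along a subsequence because $\partial D$ is $C^1$. Since $-\Delta u_i^n\le\Lambda r_n^2u_i^n$, Caccioppoli's inequality bounds $u^n$ in $H^1_{\rm loc}(B_R)$. Rellich's theorem gives the convergence and (i).

In the situation of (ii), the second inequality in \eqref{eq:ext} passes to the limit for $i=1,2$. It shows that $U_1-U_2$ is harmonic in $\Pi\cap B_R$. If $\Pi$ is a half-space, this function has zero trace on $\partial\Pi$, and we let $g$ be its odd extension. This is defined in all of $B_R$ and satisfies the stated bound, because $0\in\overline\Pi$ and so the reflection maps $B_s\setminus\overline\Pi$ into $B_s\cap\Pi$.
\end{proof}

\subsection{Three classical theorems}
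The first one follows from spherical symmetrization \cite{Sp} and \cite[Theorem 3]{FH}; see also \cite[Section 5]{ACF}.

\begin{theorem}[Friedland--Hayman]\label{thm:FH}
Let $n\ge3$, and let $f\in H^1(\mathbb S^{n-1})$ vanish outside a set of measure $s|\mathbb S^{n-1}|$. Then $\int|\nabla f|^2\ge\alpha(\alpha+n-2)\int f^2$, where $\alpha=2(1-s)$.
\end{theorem}

\begin{theorem}[$C^1$ regularity and Hopf lemma, \cite{W,DEK,AN}]\label{thm:dini}
Let $B$ be a ball centered at $x_0\in\partial D$. If $w\in H^1(D\cap B)$ has bounded Laplacian and zero trace on $\partial D\cap B$, then $w\in C^1(\overline D\cap B)$. If in addition $w\ge0$, $\Delta w\le0$, and $w$ does not vanish identically near $x_0$, then $\partial_{\nnu}w(x_0)<0$.
\end{theorem}

In particular, $h|_{\overline D}$ is $C^1$ near $\partial D$, and $\nabla h=-|\nabla h|\nnu\ne0$ on $\partial D$. The last theorem is needed only when $d=2$.

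\begin{theorem}[Hartman--Wintner \cite{HW}; see {\cite[Section 2]{HHT}}]\label{thm:HW}
Let $W\in H^1_{\rm loc}$ be a nontrivial solution of $-\Delta W=VW$ in a connected open subset of $\R^2$, with $V$ bounded. Near each zero of $W$, the set $\{W=0\}$ consists of $2m$ arcs of class $C^1$, for some $m\geq1$, which issue from that zero at equal angles. In particular, $\{W=0\}$ has empty interior.
\end{theorem}

\section{A Liouville theorem in the half-space}\label{sec:liou}

\begin{lemma}\label{lem:liou}
Let $U_1,U_2,U_3\in H^1_{\rm loc}(\R^d)$ be nonnegative, subharmonic and zero in $\{x_d<0\}$, with $U_iU_j=0$ for $i\neq j$. Suppose that $\|U_i\|_R\le CR^\gamma$ for all $i$ and all $R\ge1$, where $\gamma<7/3$. Then one of the three functions vanishes identically.
\end{lemma}

\begin{proof}
Let $n=d+2$, and define
\[
W_i(x',y)=\frac{U_i(x',|y|)}{|y|},\qquad(x',y)\in\R^{d-1}\times\R^3.
\]
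For $y\ne0$ we have $\Delta W_i=|y|^{-1}(\Delta U_i)(x',|y|)\ge0$. The function $U_i$ lies below its harmonic replacement in $B_{2R}^+$, so $U_i\le C_Rx_d$ in $B_R^+$. Hence $W_i$ is locally bounded, and the set $\{y=0\}$, of codimension three, is removable. Thus $W_i$ is subharmonic in $\R^n$ and belongs to $H^1_{\rm loc}(\R^n)$. Polar coordinates in $y$ give $\|W_i\|_R=c_dR^{-1}\|U_i\|_R$.

We now repeat the computation of \cite{ACF} with three functions. Let $I_i(r)=\int_{B_r}|\nabla W_i|^2|x|^{2-n}$. From $\Delta(W_i^2)\ge2|\nabla W_i|^2$ and Green's formula we get, for a.e.\ $r$,
\[
I_i(r)\le C\|W_i\|_{2r}^2,\qquad
I_i(r)\le r^{1-n}\int_{\partial B_r}\Big(rW_i\partial_rW_i+\frac{n-2}2W_i^2\Big).
\]
Let $s_i(r)$ be the fraction of $\partial B_r$ on which $W_i>0$, and let $\alpha_i=2(1-s_i)$. By Theorem~\ref{thm:FH},
\[
rI_i'(r)\ge r^{1-n}\int_{\partial B_r}\Big(r^2(\partial_rW_i)^2+\alpha_i^2W_i^2+\alpha_i(n-2)W_i^2\Big)\ge2\alpha_iI_i(r).
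\]
Since $s_1+s_2+s_3\le1$, we have $\alpha_1+\alpha_2+\alpha_3\ge4$. So $r^{-8}I_1I_2I_3$ is nondecreasing. For $r\ge1$ it is at most $Cr^{6(\gamma-1)-8}$, which tends to zero as $r\to\infty$. Hence $I_1I_2I_3\equiv0$, and some $W_i$ is constant. Either this constant is zero, or the other two functions are.
\end{proof}

\section{Clean-up at the boundary}\label{sec:clean}

Throughout this section $\gamma\in(2,7/3)$ is fixed. We need two dimensional constants.

First, there is $c_0\in(0,1]$ with the following property. If $p$ is a polynomial of degree at most two, $\Pi$ is $\R^d$ or a half-space, and $z\in\overline\Pi$, then
\begin{equation}\label{eq:poly}
\|p\chi_\Pi\|_{z,s}\ge c_0(s/r)^2\|p\chi_\Pi\|_{z,r}\qquad\text{for }0<s\le r.
\end{equation}
Indeed, $\Pi$ contains half of $B_s(z)$. By equivalence of norms, the left-hand side is therefore comparable to $|p(z)|+s|\nabla p(z)|+s^2|D^2p|$.

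Second, let $g$ be harmonic in $B_1$ with $\|g\|_1\le\sqrt2$, and let $p$ be its Taylor polynomial of order two at the origin. Then
\begin{equation}\label{eq:tay}
|g(x)-p(x)|\le C_0|x|^3\qquad\text{in }B_{1/2}.
\end{equation}

Since $2<\gamma<3$, we can fix $\rho\in(0,1/2)$ so small that
\begin{equation}\label{eq:rho}
c_0\rho^2-2C_0\rho^{5-\gamma}>\rho^\gamma.
\end{equation}
Let $v=\sum_{i\ge3}u_i$. For $z\in\overline D$ and $0<r\le\eps$, we call the pair $(z,r)$ \emph{$\eps$-good} if
\begin{equation}\label{eq:good}
\|u\|_{z,\rho r}\ge\rho^\gamma\|u\|_{z,r}\qquad\text{and}\qquad\|v\|_{z,r}\le\eps\|u\|_{z,r}.
\end{equation}

\begin{lemma}[Clean-up]\label{lem:clean}
There is $\eps\in(0,1)$ such that, whenever $(z,r)$ is $\eps$-good, so is $(z,\rho r)$. In particular, $v(z)=0$ if $z\in D$ and $(z,r)$ is $\eps$-good for some $r$.
\end{lemma}

\begin{proof}
Suppose that $\eps_n\to0$, and that $(z_n,r_n)$ is $\eps_n$-good while $(z_n,\rho r_n)$ is not. Apply Lemma~\ref{lem:comp} with $c_n=\|u\|_{z_n,r_n}$ and $R=1$, and let $v^n=\sum_{i\ge3}u_i^n$. Since $\|v^n\|_1\le\eps_n$, part (ii) of that lemma applies. Thus $|U|=|g|\chi_\Pi$ with $g$ harmonic in $B_1$, and
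\[
\|g\|_1\le\sqrt2,\qquad\|U\|_\rho\ge\rho^\gamma.
\]
We show that both inequalities in \eqref{eq:good} hold at $(z_n,\rho r_n)$ for large $n$, which is a contradiction.

By \eqref{eq:tay} and \eqref{eq:poly}, and then by $\|U\|_\rho\ge\rho^\gamma$ and \eqref{eq:rho},
\[
\|U\|_{\rho^2}\ge c_0\rho^2\big(\|U\|_\rho-C_0\rho^3\big)-C_0\rho^6
\ge\big(c_0\rho^2-2C_0\rho^{5-\gamma}\big)\|U\|_\rho>\rho^\gamma\|U\|_\rho.
\]
The last inequality is strict, so $\|u^n\|_{\rho^2}\ge\rho^\gamma\|u^n\|_\rho$ for large $n$. This is the first condition.

For the second, note that $g\ne0$ a.e., since $g$ is harmonic and nontrivial. At a.e.\ point of $\Pi\cap B_1$ we therefore have $u_1^n-u_2^n\neq0$ for large $n$, and so $v^n=0$ by segregation. At points outside $\overline\Pi$ we also have $v^n=0$ for large $n$. Hence $|\{v^n>0\}\cap B_1|\to0$. By \eqref{eq:sup},
\[
\|v^n\|_\rho\le\Big(\frac{|\{v^n>0\}\cap B_\rho|}{|B_\rho|}\Big)^{1/2}\sup_{B_{1/2}}v^n=o(1)\|v^n\|_1.
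\]
For large $n$ this is at most $\eps_n\rho^\gamma\le\eps_n\|u^n\|_\rho$, as required.

Finally, let $(z,r)$ be $\eps$-good, with $z\in D$. By induction, $\|v\|_{z,\rho^kr}\le\eps\|u\|_{z,\rho^kr}$ for all $k$. By continuity, $v(z)\le\eps|u(z)|$. If $v(z)$ were positive, it would equal $|u(z)|$. So $v(z)=0$.
\end{proof}

\begin{proposition}\label{prop:alt}
Let $x_0\in\partial D$. Either $u(x)=O(|x-x_0|^\gamma)$, or all but two components of $u$ vanish near $x_0$.
\end{proposition}

\begin{proof}
Let $\phi(r)=r^{-\gamma}\|u\|_{x_0,r}$. This function is continuous on $(0,\infty)$ and tends to zero at infinity. If it is bounded, \eqref{eq:sup} gives the first alternative.

Otherwise, let $r_n$ maximize $\phi$ on $[1/n,\infty)$. Then $\phi(r_n)\to\infty$, so $r_n\to0$. The functions $u^n=u(x_0+r_n\,\cdot)/\|u\|_{x_0,r_n}$ satisfy
\[
\|u^n\|_1=1,\qquad\|u^n\|_R\le R^\gamma\quad\text{for }R\ge1.
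\]
Lemma~\ref{lem:comp} gives a limit $U$ on $\R^d$ with the same two properties, and a half-space $\Pi$ with $0\in\partial\Pi$. By Lemma~\ref{lem:liou}, at most two components of $U$ are nonzero. We relabel the components so that $U_i\equiv0$ for $i\ge3$. Then $|U|=|g|\chi_\Pi$, where $g$ is a nontrivial entire harmonic function with $\|g\|_R\le\sqrt2R^\gamma$ for $R\geq1$. Since $\gamma<3$, it is a polynomial of degree at most two.

Let $\eps$ be given by Lemma~\ref{lem:clean}. We claim that, for large $n$, the pair $(z,r_n)$ is $\eps$-good for every $z\in D\cap B_{r_n}(x_0)$. If not, then along a subsequence it fails to be so at points $x_0+r_n\zeta_n$, with $\zeta_n\to\zeta\in\overline\Pi$. But $\|v^n\|_{\zeta_n,1}\to0$, and $\|u^n\|_{\zeta_n,s}\to\|U\|_{\zeta,s}$ for every $s>0$. By \eqref{eq:poly} and \eqref{eq:rho},
\[
\|U\|_{\zeta,\rho}\ge c_0\rho^2\|U\|_{\zeta,1}>\rho^\gamma\|U\|_{\zeta,1}>0.
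\]
So \eqref{eq:good} does hold at these points for large $n$, which proves the claim. By Lemma~\ref{lem:clean}, $v\equiv0$ in $B_{r_n}(x_0)$.
\end{proof}

\section{The linear problem}\label{sec:lin}

\begin{lemma}[Harmonic approximation]\label{lem:app}
There is $C_1=C_1(d)\ge1$ such that, for every $\eta>0$, the following holds with some $\eps\in(0,1/8)$. Let $G\subset B_1$ be open, with $B_1\cap\{x_d>\eps\}\subset G\subset\{x_d>-\eps\}$. Let $f\in C(\overline G)$ satisfy
\[
|f|\le1\ \text{ and }\ |\Delta f|\le\eps\ \text{ in }G,\qquad|f|\le\eps\ \text{ on }\partial G\cap B_1.
\]
Then there are $a\in\R$ and $b\in\R^{d-1}$, with $|a|+|b|\le C_1$, such that
\[
|f(x)-x_d(a+b\cdot x')|\le\eta+C_1|x|^3\qquad\text{in }G\cap B_{1/2}.
\]
\end{lemma}

\begin{proof}
For $y\in G\cap B_{3/4}$, consider the barrier
\[
\psi(x)=\eps+64\big(|x'-y'|^2+d\,s(3-s)\big),\qquad s=x_d+\eps.
\]
It satisfies $\Delta\psi=-128$, and $\psi\ge\eps$ on $\overline G$. On $\overline G\cap\partial B_1$ we have $s\ge1/8$ or $|x'-y'|\ge1/8$, so $\psi\ge1$ there. By the maximum principle,
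\begin{equation}\label{eq:bar}
|f(y)|\le\psi(y)\le C(y_d+2\eps).
\end{equation}

Now take any sequence $(f_n,G_n)$ satisfying the hypotheses with $\eps_n\to0$. By interior estimates, a subsequence converges locally uniformly in $B_1^+$ to a harmonic function $g$ with $|g|\le1$. By \eqref{eq:bar}, $g$ has an odd harmonic extension to $B_{3/4}$, and $\sup_{G_n\cap B_{1/2}}|f_n-g|\to0$. Being odd in $x_d$, the function $g$ has second order Taylor polynomial $x_d(a+b\cdot x')$. The coefficients and the cubic remainder have dimensional bounds. So the conclusion holds for large $n$ in the subsequence, and the lemma follows by contradiction.
\end{proof}

\begin{proposition}[Regularity of the quotient]\label{prop:quot}
Let $B$ be a ball centered at $x_0\in\partial D$. Suppose that $w\in C^1(\overline D\cap B)$ vanishes on $\partial D\cap B$, and that $|\Delta w|\le\Lambda|w|$ in $D\cap B$. Then $q=w/h$ extends to a $C^1$ function in a neighborhood of $x_0$. For $y\in\partial D$ near $x_0$ and small $r$, we have $\partial_{\nnu}q(y)=0$ and
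\begin{equation}\label{eq:exp}
|w-q(y)h-P_y|\le Cr^2\theta_\beta(r)\qquad\text{in }D\cap B_r(y),
\end{equation}
where $P_y(x)=\big(\nabla q(y)\cdot(x-y)\big)\big(\nabla h(y)\cdot(x-y)\big)$ and $C$ is independent of $y$ and $r$.
\end{proposition}

\begin{proof}
\emph{Step 1: choice of constants.} Fix $\tau>0$ so small that $\tau^\beta\le1/2$ and $C_1\tau^3\le\eta:=\tau^{2+\beta}/3$. Let $\eps$ be given by Lemma~\ref{lem:app}. For $y\in\partial D$ we use the coordinates at $y$, and we write $\bar h=h/|\nabla h(y)|$. Let $r_k=\tau^kr_0$. By the Dini condition and the continuity of $\nabla h$, we can take $r_0$ so small that, for all $y$ and $k$,
\begin{equation}\label{eq:r0}
\sum_{i\ge0}\sigma(r_i)\le\frac\eps{2C_1},\qquad C_1|\bar h(x)-x_d|\le\eta r_k\quad\text{in }D\cap B_{r_k}.
\end{equation}
Define
\[
M_k=\frac1\eps\sum_{i=0}^k\tau^{\beta(k-i)}\sigma(r_i).
\]
Then $\eps M_k\ge\sigma(r_k)$, $M_{k+1}\ge\tau^\beta M_k$ and $\sum_kM_k\le1/C_1$. Moreover,
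\begin{equation}\label{eq:tail}
\sum_{j\ge k}M_j\le\frac2\eps\sum_{i\ge0}\min\{1,(r_k/r_i)^\beta\}\,\sigma(r_i)\le C\theta_\beta(r_k),
\end{equation}
as one sees by comparing the $i$-th term with the integral over $(r_i,2r_i)$.

Near $x_0$ we have $|w|\le C\dist(\cdot,\partial D)$. After multiplying $w$ by a small constant, we may thus assume that $|w|\le M_0r_0^2$ and $|\Delta w|\le\dist(\cdot,\partial D)$ in $D\cap B_{2r_0}(x_0)$.

\emph{Step 2: expansion at a point $y\in\partial D\cap B_{r_0}(x_0)$.} Starting from $a_0=0$ and $b_0=0$, we construct $a_k\in\R$ and $b_k\in\R^{d-1}$ such that $f_k=w-a_k\bar h-x_d\,b_k\cdot x'$ satisfies
\begin{equation}\label{eq:ind}
|f_k|\le M_kr_k^2\ \text{ in }D\cap B_{r_k},\qquad|a_{k+1}-a_k|\le C_1M_kr_k,\qquad|b_{k+1}-b_k|\le C_1M_k.
\end{equation}
Suppose that $f_0,\dots,f_k$ have been found. Then $|b_k|\le C_1\sum_jM_j\le1$. Since $\bar h$ and $x_d\,b_k\cdot x'$ are harmonic,
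\[
|\Delta f_k|=|\Delta w|\le r_k\le\sigma(r_k)\le\eps M_k\qquad\text{in }D\cap B_{r_k}.
\]
On $\partial D\cap B_{r_k}$ we have $w=\bar h=0$ and $|x_d|\le r_k\sigma(r_k)$, so $|f_k|\le r_k^2\sigma(r_k)\le\eps M_kr_k^2$ there. Thus Lemma~\ref{lem:app} applies to $f_k(r_k\,\cdot)/(M_kr_k^2)$ and gives a pair $(a,b)$. Put $a_{k+1}=a_k+M_kr_ka$ and $b_{k+1}=b_k+M_kb$. By \eqref{eq:r0}, in $D\cap B_{r_{k+1}}$,
\[
|f_{k+1}|\le M_kr_k^2\,(\eta+C_1\tau^3+\eta)\le\tau^\beta M_kr_{k+1}^2\le M_{k+1}r_{k+1}^2.
\]
This completes the induction.

By \eqref{eq:ind} and \eqref{eq:tail}, the sequences converge to limits $a_y$ and $b_y$, with $|b_y|\le1$ and $|a_y-a_k|/r_k+|b_y-b_k|\le C\theta_\beta(r_k)$. Hence $f=w-a_y\bar h-x_d\,b_y\cdot x'$ satisfies
\begin{equation}\label{eq:f}
|f|\le Cr^2\theta_\beta(r)\qquad\text{in }D\cap B_r,\quad\text{for all }r\le r_0.
\end{equation}

\emph{Step 3: the quotient.} Let $x=y-t\nnu(y)$, which is the point $(0,t)$ in the coordinates at $y$. For small $t>0$ we have $B_{t/2}(x)\subset D\cap B_{2t}$, and $|\Delta f|\le2t$ in this ball. By \eqref{eq:f} and the interior gradient estimate, $f(x)=o(t^2)$ and $\nabla f(x)=o(t)$. Also $\bar h(x)=t+o(t)$, and $\nabla\bar h$ is bounded. All these estimates are uniform in $y$. Differentiating
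\[
\frac w{\bar h}=a_y+\frac{x_d\,b_y\cdot x'+f}{\bar h}
\]
at a point with $x'=0$, we find that, as $t\to0$ and uniformly in $y$,
\[
q(y-t\nnu(y))\to\frac{a_y}{|\nabla h(y)|},\qquad\nabla q(y-t\nnu(y))\to\frac{(b_y,0)}{|\nabla h(y)|}.
\]
The second limit is a vector tangent to $\partial D$ at $y$. Both limits are continuous in $y$, being uniform limits of continuous functions. Every $x\in D$ near $x_0$ has the form $y-t\nnu(y)$ with $t=\dist(x,\partial D)$. So $q$ and $\nabla q$ extend continuously to $\partial D$ near $x_0$. As $\partial D$ is $C^1$, the function $q$ has a $C^1$ extension across it. Finally, \eqref{eq:f} is exactly \eqref{eq:exp}.
\end{proof}

\section{Regularity of the free boundary}\label{sec:reg}

\subsection{The expansion at the boundary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (B) follows from Proposition~\ref{prop:alt}. In case (A), all components but two, say $u_j$ and $u_k$, vanish near $x_0$. The function $w=u_j-u_k$ is bounded by \eqref{eq:sup} and solves \eqref{eq:lin}. By Theorem~\ref{thm:dini} it is $C^1$ up to $\partial D$ near $x_0$. We conclude by Proposition~\ref{prop:quot}, since $u_j=w^+$ and $u_k=w^-$.
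\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:taylor}]
The three cases clearly exclude one another, and (B) implies 3). Assume (A), and note that $h=|\nabla h(x_0)|\,\ell+o(|x-x_0|)$.

If $q(x_0)\ne0$, then $q$ has one sign near $x_0$, and 1) holds.

If $q(x_0)=0$ and $\nabla q(x_0)\ne0$, then 2) holds with
\[
\e_{x_0}=\frac{\nabla q(x_0)}{|\nabla q(x_0)|},\qquad a=|\nabla q(x_0)|\,|\nabla h(x_0)|.
\]

If $q(x_0)=0$ and $\nabla q(x_0)=0$, then $u=o(|x-x_0|^2)$. Suppose that $u_k\equiv0$ near $x_0$. Then $u_j=hq$ is nonnegative and superharmonic in $D$ near $x_0$, and it is nontrivial by Theorem~\ref{thm:int}(i). The Hopf lemma gives $q(x_0)>0$, a contradiction. The same argument applies with $j$ and $k$ exchanged. So $x_0\in\overline{\Omega_j}\cap\overline{\Omega_k}$, and 3) holds.
\end{proof}

\subsection{Regular points}

\begin{proof}[Proof of Theorems~\ref{thm:fixed} and~\ref{thm:upto}]
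Near a point of type 1), $u$ does not vanish in $D$. So the sets $\omega_j$ are open in $\partial D$ and disjoint from $\F_{\partial D}(u)$. A point $x_0$ of type 2) or 3) has arbitrarily small neighborhoods whose intersection with $D$ is connected and meets two of the sets $\Omega_i$. Such an intersection meets $\F(u)$, so $x_0\in\F_{\partial D}(u)$. This proves that $\F_{\partial D}(u)=\Reg_{\partial D}(u)\cup\Sing_{\partial D}(u)$.

Let $x_0\in\Reg_{\partial D}(u)$. Then (A) holds, with $q(x_0)=0$ and $\nabla q(x_0)\ne0$. Shrink $B$ so that $\nabla q\ne0$ in $B$. The preceding proof applies at every point of $\partial D\cap B$ and shows that, within $B$,
\begin{align*}
\Omega_j&=\{q>0\}\cap D,&\Omega_k&=\{q<0\}\cap D,&\F(u)&=\{q=0\}\cap D,\\
\omega_j&=\{q>0\}\cap\partial D,&\omega_k&=\{q<0\}\cap\partial D,&\Reg_{\partial D}(u)&=\{q=0\}\cap\partial D.
\end{align*}
No other $\Omega_i$ or $\omega_i$ meets $B$. Neither does $\Sing_{\partial D}(u)$, which is therefore closed. On $\F(u)\cap B$ we have $\nabla(u_j-u_k)=h\nabla q\ne0$, so $\F(u)=\Reg(u)$ in $B$.

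Along $\partial D$, the vector $\nabla q$ is nonzero and tangent to $\partial D$. Hence $q$ takes both signs near $x_0$, both in $D$ and on $\partial D$, and the $C^1$ hypersurface $\{q=0\}$ crosses $\partial D$ orthogonally. By the implicit function theorem, $\{q=0\}\cap\overline D$ is a $C^1$ hypersurface with boundary in $B$. It coincides there with $\overline{\Reg(u)}$, and its boundary is the $(d-2)$-dimensional $C^1$ manifold $\Reg_{\partial D}(u)\cap B$. Its unit normal $\nabla q/|\nabla q|$ is continuous, and equals $\e_y\perp\nnu(y)$ at $y\in\Reg_{\partial D}(u)$.

It remains to prove \eqref{eq:osc}. Let $y,z\in\Reg_{\partial D}(u)$ be close to $x_0$, and let $r=2|y-z|$. Since $q(y)=q(z)=0$, estimate \eqref{eq:exp} gives $|P_y-P_z|\le Cr^2\theta_\beta(r)$ in $D\cap B_r(y)$. This set contains a ball of radius $r/4$, so $|D^2P_y-D^2P_z|\le C\theta_\beta(r)$. Now
\[
D^2P_y\,\nnu(y)=-|\nabla h(y)|\,|\nabla q(y)|\,\e_y,
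\]
and $|\nabla h|\,|\nabla q|$ is bounded above and away from zero near $x_0$. Since $|\nnu(y)-\nnu(z)|\le C\sigma(r)\le C\theta_\beta(r)$, we obtain \eqref{eq:osc}.
\end{proof}

\subsection{The free boundary in dimension two}

\begin{proof}[Proof of Theorem~\ref{thm:2d}]
By Theorem~\ref{thm:taylor}, $u$ is continuous in $\R^2$.

\emph{Step 1: each $\Omega_i$ is connected.} Let $\Omega'$ be a component of $\Omega_i$. Then $u_i|_{\Omega'}\in H^1_0(\Omega')$ solves $-\Delta u_i=\lambda_iu_i$, so its Rayleigh quotient is $\lambda_i$. Replacing $u_i$ by a normalized multiple of $u_i\chi_{\Omega'}$ gives another minimizer, which vanishes in the open set $\Omega_i\setminus\Omega'$. By Theorem~\ref{thm:int}(i), this set is empty.

\emph{Step 2: the set $T$ of points of $D$ lying in three of the sets $\overline{\Omega_i}$ is finite.} By Theorem~\ref{thm:int}, $\F(u)$ cuts a neighborhood of a point $p\in T$ into finitely many sectors, each contained in some $\Omega_i$. So $p$ is the endpoint of an arc in $\Omega_i$ whenever $p\in\overline{\Omega_i}$. Suppose that three points lie in the closures of the same three sets. By Step 1, we can join them by a tripod within each of these sets. This embeds the graph $K_{3,3}$ in the plane, which is impossible. Hence $T$ has at most $2\binom N3$ points.

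\emph{Step 3: reduction to a linear equation.} Fix $x_0\in\partial D$. In $D$ near $x_0$ there is a holomorphic function $F$ with $\operatorname{Im}F=h$. It is $C^1$ up to $\partial D$, with $F'(x_0)\ne0$, and we normalize it by $F(x_0)=0$. It maps $\partial D$ into the real axis. By the inverse function theorem, for small $r$ it is a $C^1$ diffeomorphism from a neighborhood of $x_0$ in $\overline D$ onto $B_r\cap\{x_2\ge0\}$. By Step 2, we may assume that $G=F^{-1}(B_r^+)$ does not meet $T$.

Near each point of $G$ at most two components are present. So, by \eqref{eq:lin}, there is a local solution of $-\Delta w=cw$ with $|w|=|u|$. On a connected open set, two such solutions agree up to sign. Indeed, their sum or their difference vanishes near any point where $u\neq0$, and Theorem~\ref{thm:HW} applies. Since $G$ is simply connected, the local solutions glue to a solution $w$ in $G$ with $|w|=|u|$.

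\emph{Step 4: conclusion.} The function $W=w\circ F^{-1}\in H^1(B_r^+)$ vanishes on the real axis. It solves $-\Delta W=VW$, where $V=(c|F'|^{-2})\circ F^{-1}$ is bounded. Its odd extension solves an equation of the same kind in $B_r$. By Theorem~\ref{thm:HW}, the zero set of this extension near the origin consists of $2m$ arcs at equal angles, two of which form the real axis.

The differential of $F$ at $x_0$ is conformal. So, near $x_0$, the set $\overline{\F(u)}$ consists of $m-1\ge0$ arcs of class $C^1$. They touch $\partial D$ only at $x_0$, and they divide the angle $\pi$ there into $m$ equal parts. Together with Theorem~\ref{thm:int}(ii), this describes $\overline{\F(u)}$ near every point of $\overline D$. The theorem follows by compactness.
\end{proof}

\end{document}
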